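\documentclass{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Complex}{\mathbb{C}}

\title[Generic growth of the resonance counting function]
{Generic Growth of the Resonance Counting Function
by the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Christiansen and Hislop that, in
odd dimensions, the resonance counting function of a generic real or
complex compactly supported potential has maximal order of growth. The
proof uses Jensen's formula, the maximum principle in an annulus, and one
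family of test functions.
\end{abstract}
\maketitle

\section{Introduction}

This note gives a short proof that a generic compactly supported potential
has as many resonances, in order of growth, as the general upper bound
allows. Let $d\geq 3$ be odd, let $V\in L^\infty_{\comp}(\Real^d;\Complex)$,
and write $H_V=-\Delta+V$. The resolvent
$R_V(\lambda)=(H_V-\lambda^2)^{-1}$, defined at first for large
$\Im\lambda$, extends meromorphically to $\Complex$ as a map
$L^2_{\comp}\to H^2_{\loc}$. Its poles are the {\it resonances}. The
multiplicity of a resonance $\lambda_0\neq0$ is, as usual, the dimension of
the space spanned by the ranges of the singular Laurent coefficients of
$R_V$ at $\lambda_0$ \cite[Section 3.2]{DZ}. The convention at $0$ will not
matter. We write $N_V(r)$ for the number of resonances in $|\lambda|<r$,
with multiplicity.

Zworski proved the upper bound
\begin{equation}\label{eq:upper}
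N_V(r)\leq C_V(1+r^d),
\end{equation}
see \cite{Zupper} and \cite[Section 3.4]{DZ}, and showed that the exponent
is attained by certain radial potentials \cite{Zradial}. At the other
extreme, some nonzero complex potentials have no resonances \cite{Cnone}.
Christiansen \cite{Cscv} proved that the potentials attaining the exponent
$d$ are dense, and Christiansen and Hislop \cite{CH} proved that they are
generic. When the potentials are supported in a ball, finer generic results,
with the sharp constant, are due to Dinh and Vu \cite{DV} and to
Cunningham \cite{Cu}.

Our subject is the theorem of \cite{CH}. We denote by $L^\infty(K;F)$ the
Banach space of bounded $F$-valued functions vanishing outside $K$.

\begin{thm}[Christiansen--Hislop]\label{thm:main}
Suppose that $d\geq3$ is odd, that $K\subset\Real^d$ is compact and has an
interior point, and that $F$ is $\Real$ or $\Complex$. Then
$$
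\mathcal{M}=\Big\{V\in L^\infty(K;F):\
\limsup_{r\to\infty}\frac{\log N_V(r)}{\log r}=d\Big\}
$$
is a dense $G_\delta$ subset of $L^\infty(K;F)$.
\end{thm}

The proof in \cite{CH} has three substantial inputs. The first compares
$N_V$ with the growth of the scattering determinant, through a
factorization and an estimate on the scattering phase
\cite[Lemma 4.2]{Cscv}. The second says that maximal order spreads through
a holomorphic family of potentials, outside a pluripolar set
\cite[Theorem 1.1]{Cscv}. The third is a potential of maximal order, taken
from \cite{Zradial}. The later treatment in \cite{CH2} replaces the
factorization by a Jensen formula in a half-plane, but it keeps the
pluripotential theory and the radial example.

We need none of these. We work with a regularized Fredholm determinant,
which is entire in both $\lambda$ and $V$. If the theorem failed, a bound
of order less than $d$ would hold uniformly on a ball of potentials. One
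application of the maximum principle carries such a bound to all complex
potentials (Lemma \ref{l:spread}). Averaging over the potentials
$e^{it}1_K$ then bounds the eigenvalues of the cut-off free resolvent, and
test functions show that these eigenvalues are too large
(Lemma \ref{l:eigen}). No scattering matrix, pluripolar set or Bessel
function appears, and \eqref{eq:upper} serves only to exclude orders
greater than $d$.

Several of the ideas have earlier sources. The use of Baire's theorem is
from \cite{CH}. Combining a complex coupling constant with large eigenvalues
on the negative imaginary axis is an idea of \cite[Section 5]{Cscv}, where
the eigenvalues are estimated by uniform Bessel asymptotics; the use of
that axis goes back to Lax and Phillips \cite{LP}. Lemma \ref{l:spread}
is an elementary form of the trade between radius and parameter that
underlies Lelong's theory of the order of growth \cite[Chapter 1]{LG}.
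The average over $e^{it}$ is modeled on Cartan's identity in value
distribution theory, and iterated convolution is the standard way to
control many derivatives of a cut-off function \cite[Section 1.3]{Ho}.

\section{Proof of Theorem \ref{thm:main}}

We begin with standard facts about the free resolvent and about
determinants. The family $R_0(\lambda):L^2_{\comp}\to H^2_{\loc}$ is entire
\cite[Section 3.1]{DZ}. Let $G(\lambda)=1_KR_0(\lambda)1_K$, acting on
$L^2(K)$. For $r>0$, the operator $G(ir)$ is self-adjoint with norm at most
$r^{-2}$. By Stone's formula \cite[Section 3.1]{DZ}, the difference
$T_r=G(-ir)-G(ir)$ has the kernel
\begin{equation}\label{eq:stone}
T_r(x,y)=c_d\,r^{d-2}\int_{S^{d-1}}e^{r\omega\cdot(x-y)}\,d\omega,
\qquad c_d=\frac{(-1)^{(d-3)/2}}{2(2\pi)^{d-1}}.
\end{equation}
This kernel is real and symmetric, so $G(-ir)$ is self-adjoint as well.

Put $p=d-1$. On a ball, the inclusion of $H^2$ in $L^2$ has singular values
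$O(j^{-2/d})$. Since $p>d/2$, it follows that $G$ is entire with values in
the Schatten class $\mathcal{S}_p$. For $B\in\mathcal{S}_p$ with eigenvalues
$\mu_j$, repeated by algebraic multiplicity, the regularized determinant is
\begin{equation}\label{eq:detp}
{\det}_p(I+B)=\prod_j\Big[(1+\mu_j)
\exp\sum_{k=1}^{p-1}\frac{(-\mu_j)^k}{k}\Big].
\end{equation}
It is holomorphic in $B$, and $\log|{\det}_p(I+B)|\leq C_p\|B\|_p^p$
\cite[Chapter 9]{Si}. For $V\in L^\infty(K;\Complex)$ we set
$$
D_V(\lambda)={\det}_p\big(I+VG(\lambda)\big),\qquad
J_V(r)=\frac1{2\pi}\int_0^{2\pi}\log|D_V(re^{i\theta})|\,d\theta .
$$
Then $D_V(\lambda)$ is holomorphic in $(V,\lambda)$, and $D_V(ir)\neq0$ if
$r^2>\|V\|_\infty$. The bound on ${\det}_p$ gives
\begin{equation}\label{eq:crude}
J_V(1)\leq C_0\|V\|_\infty^{d-1},
\end{equation}
with $C_0$ depending only on $K$ and $d$.

Away from $\lambda=0$, the zeros of $D_V$ are the resonances, with the same
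multiplicities. This is a well-known form of the Birman--Schwinger
principle (see, e.g., \cite[Section 2]{HW}), and we recall why it holds in
Remark \ref{r:mult}. Hence, if $n_V(r)$ is the number of zeros of $D_V$ in
$|\lambda|<r$, then $n_V(r)-N_V(r)$ does not depend on $r$. For integers
$m\geq1$, let
$$
E_m=\{V\in L^\infty(K;F):\ n_V(r)\leq m\,r^{d-1/m}
\text{ for all } r\geq1\}.
$$

\begin{lemma}\label{l:closed}
Each $E_m$ is closed, and the complement of $\mathcal{M}$ is
$\bigcup_m E_m$.
\end{lemma}
\begin{proof}
If $V_k\to V$, then $D_{V_k}\to D_V\not\equiv0$ locally uniformly. Hurwitz's
theorem gives $n_V(r)\leq\liminf_k n_{V_k}(r)$, so $E_m$ is closed. By
\eqref{eq:upper}, $V\notin\mathcal{M}$ exactly when $n_V(r)=O(r^q)$ for
some $q<d$, that is, when $V$ lies in some $E_m$.
\end{proof}

It remains to show that no $E_m$ has an interior point. We shall use the
fact that if $f(w,\theta)$ is continuous, and holomorphic in $w$, then
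$\int_0^{2\pi}\log|f(w,\theta)|\,d\theta$ is subharmonic in $w$. Indeed,
Fatou's lemma gives upper semicontinuity, and Fubini's theorem gives the
sub-mean inequality.

\begin{lemma}\label{l:spread}
Suppose that $E_m$ has an interior point, and let $q=d-1/m$. Then there is
a constant $C$ such that $J_W(r)\leq Cr^q$ for all $r\geq1$ and all
$W\in L^\infty(K;\Complex)$ with $\|W\|_\infty\leq1$.
\end{lemma}
\begin{proof}
Suppose that $E_m$ contains the closed ball in $L^\infty(K;F)$ with center
$V_0$ and radius $2\epsilon>0$. For $V$ in this ball and $R\geq1$, Jensen's
formula and \eqref{eq:crude} give
\begin{equation}\label{eq:ball}
J_V(R)=J_V(1)+\int_1^R\frac{n_V(t)}{t}\,dt\leq C_1R^q .
\end{equation}
Fix $\rho>1$ with $\rho-\rho^{-1}\geq(1+\|V_0\|_\infty)/\epsilon$. Given
$W$, define
$$
U=\frac{\Re(W-V_0)}{\rho+\rho^{-1}}+i\,\frac{\Im(W-V_0)}{\rho-\rho^{-1}},
\qquad V(w)=V_0+wU+w^{-1}\overline{U}.
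$$
Then $\|U\|_\infty\leq\epsilon$, the family $V(w)$ is holomorphic for
$w\neq0$, and $V(\rho)=W$. For $|w|=1$ the function $V(w)-V_0=2\Re(wU)$ is
real, so $V(w)$ lies in the ball above for either choice of $F$.

Now fix $r\geq1$, put $R=\rho r$, and consider the subharmonic function
$$
u(w)=\frac1{2\pi}\int_0^{2\pi}
\log\big|D_{V(w)}(Re^{i\theta}/w)\big|\,d\theta=J_{V(w)}(R/|w|),
\qquad w\neq0 .
$$
On $|w|=1$ we have $u\leq C_1R^q$ by \eqref{eq:ball}. On $|w|=R$, the bound
\eqref{eq:crude} and the inequality $d-1\leq q$ give
$$
u(w)=J_{V(w)}(1)\leq C_0(\|V_0\|_\infty+2\epsilon R)^{d-1}\leq C_2R^q .
$$
The constants $C_1$, $C_2$, $\rho$ are independent of $W$ and $r$. By the
maximum principle in the annulus $1\leq|w|\leq R$,
$$
J_W(r)=u(\rho)\leq\max(C_1,C_2)\,\rho^q\,r^q. \qedhere
$$
\end{proof}

The matching lower bound involves only the free resolvent. With
$\mu_j(\lambda)$ denoting the eigenvalues of $G(\lambda)$, let
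$$
h(\lambda)=\sum_j\log^+|\mu_j(\lambda)|\geq0 .
$$

\begin{lemma}\label{l:eigen}
We have $\limsup_{r\to\infty}r^{-d}\,h(-ir)>0$.
\end{lemma}
\begin{proof}
After a translation, $K$ contains a ball $\{|x|<a\}$. Fix a smooth radial
function $\psi\geq0$, compactly supported in this ball, with $\int\psi=1$.
For an integer $\ell\geq1$, let $\phi$ be the convolution of $\ell$ copies
of $\ell^d\psi(\ell x)$. Then $\phi$ is also smooth, radial, nonnegative and
supported in the ball, with $\int\phi=1$ and
$\hat\phi(\xi)=\hat\psi(\xi/\ell)^\ell$. Our test functions are
$$
f=P(\partial)\phi,\qquad
\text{$P$ a homogeneous polynomial of degree $\ell$}.
$$
Since $\hat\phi(0)\neq0$, the map $P\mapsto f$ is injective. So the test
functions form a subspace $X_\ell\subset L^2(K)$ of dimension
$\binom{\ell+d-1}{d-1}\geq\ell^{d-1}/(d-1)!$.

Write $\|P\|$ for the norm of $P$ in $L^2(S^{d-1})$, and let $e_1$ be a unit
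vector. Plancherel's theorem in polar coordinates gives
\begin{equation}\label{eq:norm}
\|f\|^2=\frac{\ell^{2\ell+d}}{(2\pi)^d}\,\|P\|^2
\int_0^\infty|t\hat\psi(te_1)|^{2\ell}\,t^{d-1}\,dt
\leq(\kappa\ell)^{2\ell}\|P\|^2 .
\end{equation}
Here $\kappa>0$ is independent of $\ell$ and $P$, because $t\hat\psi(te_1)$
is a fixed Schwartz function and $\ell^d\leq2^{d\ell}$. Next, for
$|\omega|=1$, integration by parts gives
$$
\int e^{\pm r\omega\cdot x}f(x)\,dx=(\mp r)^\ell\,b\,P(\omega),
\qquad b=\int\cosh(r\omega\cdot x)\,\phi(x)\,dx\geq1,
$$
and $b$ does not depend on $\omega$ since $\phi$ is radial. Thus, by
\eqref{eq:stone} and \eqref{eq:norm},
$$
|\langle T_rf,f\rangle|=|c_d|\,r^{d-2}\,r^{2\ell}\,b^2\|P\|^2
\geq|c_d|\,r^{d-2}\Big(\frac{r}{\kappa\ell}\Big)^{2\ell}\|f\|^2 .
$$
Take $r=e\kappa\ell$. As $\|G(ir)\|\leq r^{-2}$, for all large $\ell$ we
obtain
$$
|\langle G(-ir)f,f\rangle|\geq e^{\ell}\|f\|^2,\qquad f\in X_\ell .
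$$
Since $G(-ir)$ is compact and self-adjoint, no nonzero $f\in X_\ell$ can be
orthogonal to all the eigenvectors with $|\mu_j|\geq e^\ell$. So there are
at least $\dim X_\ell$ such eigenvalues, and
$h(-ie\kappa\ell)\geq\ell^d/(d-1)!$.
\end{proof}

The theorem follows on comparing the last two lemmas.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:detp}, the entire function
$z\mapsto{\det}_p(I+zG(\lambda))$ equals $1$ at the origin, and its zeros
are the numbers $-1/\mu_j(\lambda)$ with $\mu_j(\lambda)\neq0$. Jensen's
formula on $|z|=1$ therefore reads
$$
h(\lambda)=\frac1{2\pi}\int_0^{2\pi}\log|D_{e^{it}1_K}(\lambda)|\,dt .
$$
In particular, $h$ is subharmonic on $\Complex$. It is also nonnegative,
and the Poisson kernel of the disc $|\lambda|<2r$ at the point $-ir$ is at
most $3$. Hence, using Fubini's theorem,
$$
h(-ir)\leq\frac3{2\pi}\int_0^{2\pi}h(2re^{i\theta})\,d\theta
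=\frac3{2\pi}\int_0^{2\pi}J_{e^{it}1_K}(2r)\,dt .
$$
If some $E_m$ had an interior point, Lemma \ref{l:spread} would make the
right side $O(r^{d-1/m})$, contrary to Lemma \ref{l:eigen}. So every $E_m$
has empty interior. By Lemma \ref{l:closed} and Baire's theorem,
$\mathcal{M}$ is a dense $G_\delta$ set.
\end{proof}

\begin{remark}\label{r:mult}
For completeness, we verify the standard fact that the order of vanishing of
$D_V$ at $\lambda_0\neq0$ is the multiplicity of $\lambda_0$ as a resonance.
We use the local coordinate $z=\lambda^2-\lambda_0^2$ and take all residues
at $z=0$. Let $A=I+VG$, and let $X$ be the space of finite sums
$g=\sum_{j\geq1}g_jz^{-j}$, $g_j\in L^2(K)$, for which $Ag$ is holomorphic at
$0$. The factorization and logarithmic residue theorems of Gohberg and Sigal
\cite{GS}, \cite[Appendix C]{DZ} give $\dim X=\tr\Res A^{-1}A'$. This is the
order of vanishing of $D_V$, because
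$D_V'/D_V=\tr[A^{-1}(I-A)^{p-1}A']$ and the operator in brackets differs
from $A^{-1}A'$ by a holomorphic term.

Let $Y$ be the span of the ranges of the singular Laurent coefficients of
$R_V$. We claim that $g\mapsto\Res R_0g$ is an isomorphism from $X$ to $Y$.
It maps into $Y$ because $R_0g=R_VAg$. It is onto because, for
$f\in L^2_{\comp}$ and $k\geq0$, the identity $R_V=R_0-R_0A^{-1}VR_0$ shows
that $\Res z^kR_Vf$ is the image of the principal part of
$-z^kA^{-1}VR_0f$, which lies in $X$. Finally, let $g\in X$, and let $v_j$
be the coefficient of $z^{-j}$ in $v=R_0g$. Since $(H_V-\lambda^2)v=Ag$ is
holomorphic, $v_{j+1}=(H_V-\lambda_0^2)v_j$ for $j\geq1$. If $v_1=0$, then
$v$ is holomorphic. So is $g=(-\Delta-\lambda^2)v$, and therefore $g=0$.
\end{remark}

\end{document}
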